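# Tolls for Dynamic Flows with Several Destinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical theorem on congestion pricing says that a static multi-commodity edge flow $u$ can be enforced by tolls exactly if some cheapest routing of the demands under edge capacities $u$ uses all of $u$. For *dynamic* flows, Graf, Harks and Schwarz obtained the same criterion under a strong duality hypothesis, which they verified for a single destination. We settle the case of several destinations. A dynamic flow is implementable by tolls of finite revenue if and only if the classical criterion holds and enlarging the capacities to $(1+\varepsilon)u$ lowers the optimal cost by only $O(\varepsilon)$. The best constant in this bound is the minimum revenue. The second condition cannot be dropped, and the classical criterion alone characterizes approximate implementability. Finally, implementability is undecidable in the Vickrey model with rational step function data, already for one source and two destinations.

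The proofs build on autonomous network loadings, which freeze the travel times of $u$ and thereby make flow propagation linear.

## 1 Introduction

Tolls are the standard instrument for steering selfish traffic. The basic question is which traffic patterns they can produce: given an edge flow $u$, are there anonymous edge tolls under which $u$ is an equilibrium? If so, $u$ is called *implementable*.

For static flows the answer is known even if users differ in origin, destination and value of time [5, 14, 17]. One fixes the travel times at their values under $u$ and minimizes the users' total cost subject to the capacities $u$. By linear programming duality, $u$ is implementable if and only if some optimal solution uses all of $u$. We call this the *static criterion*.

For dynamic flows with flow-dependent travel times, even writing down this program takes an idea. Graf, Harks and Schwarz [9] supplied it in the proof of their flow decomposition theorem: freeze the time-varying travel times that $u$ induces, and propagate all other walk inflows under them. In [10, 11] they used this *autonomous network loading* to define an infinite-dimensional master problem. They proved that the static criterion is necessary for implementability by bounded tolls, and sufficient *provided that the master problem admits strong duality*. They established strong duality for a single destination and bounded costs, where they also found a combinatorial characterization. For several destinations, to our knowledge, neither an unconditional nor a combinatorial characterization was known.

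### 1.1 Our Results

Let $\Phi(\varepsilon)$ be the optimal value of the master problem with capacities $(1+\varepsilon)u$. Our first result holds for any finite set of commodities, arbitrary walk costs, an unbounded time horizon, and a class of physical models that includes Vickrey queues and linear edge delays.

**Theorem 2.3 (informal).** *A dynamic flow is implementable by tolls of finite revenue if and only if it satisfies the static criterion and $\Phi$ has finite slope at $0$. The minimum revenue is attained and equals $-\Phi'(0+)$.*

We also characterize implementability by arbitrary tolls (Corollary 4.2) and by bounded tolls (Proposition 4.3). In a static network the slope condition holds automatically. In a dynamic network it does not.

**Theorem 2.4 (informal).** *The static criterion holds if and only if tolls can make the users' total regret arbitrarily small. There is a Vickrey flow on three nodes that satisfies the criterion and is not implementable by any tolls.*

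For a single destination and weighted travel times as costs, a finitely supported Vickrey flow is implementable exactly if no flow leaves the destination [10]. No test of this kind exists for two destinations.

**Theorem 2.5 (informal).** *Implementability of Vickrey flows given by rational step functions is undecidable. This holds with one source, two destinations and two values of time. It also holds with one source, three destinations and a single value of time, even among flows satisfying the static criterion.*

### 1.2 Challenges and Technical Contributions

**Multipliers.** The constraints of the master problem are typically all tight, so Slater's condition is not available. The slope condition yields a multiplier, but only a finitely additive one. We show that its singular part can be discarded. Equilibrium conditions compare two walks at a time, and the frozen loading lets us test them on particles that avoid the singular part.

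**Unused edges.** Multipliers say nothing about times at which an edge carries no flow. Equilibrium costs may be unbounded, so a large constant toll does not suffice there. We charge each deviating particle on the first unused edge it enters, at which point its departure time can still be recovered.

**Undecidability.** If two commodities both use two parallel edges, the tolls on these edges cancel from their equilibrium conditions. What remains is a linear relation between downstream tolls at the two arrival times. A frozen queue stretches time by a constant factor, so such a relation can shift the digits of the departure time. We use this to make the tolls evaluate a probabilistic automaton on all words at once.

### 1.3 Applications of the Characterization

Our theorems show that the duality hypothesis of [10] can fail and is itself undecidable (Remark 5.5). They also explain why one destination is special. There, the decomposition theorem of [9] repairs a relative overload of $\varepsilon$ at cost $O(\varepsilon)$. In Section 6 this gives a short proof of the sufficiency result of [10], together with a revenue bound.

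### 1.4 Related Work

Static tolls for heterogeneous users were studied by Cole, Dodis and Roughgarden [3] for one commodity. The multi-commodity case is due to Fleischer, Jain and Mahdian [5], Karakostas and Kolliopoulos [14], and Yang and Huang [17]. For dynamic flows, Frascaria and Olver [6] implement an optimal single-commodity flow, and [12, 16] study equilibria under constant tolls.

The closest works are [10] and [11], from which we take the master problem. The paper [11] gives a multi-destination network whose system optima are not implementable. That proof rests on the necessity of the static criterion, whereas our negative results concern its sufficiency.

Several of our tools are borrowed. The link between bounded slope and multipliers goes back to Gale [7]. The Yosida–Hewitt decomposition was used to obtain integrable prices by Bewley [2] and by Rockafellar and Wets [15]. In optimal transport, Beiglböck et al. [1] similarly characterize the existence of dual potentials by a robust form of optimality. The compactness argument of Lemma 3.3 follows [9]. That multi-commodity flows can express linear equations is an idea of Itai [13].

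## 2 The Model

### 2.1 Network

Let $G=(V,E)$ be a finite directed graph. We allow loops and parallel edges, which can be removed by subdivision. There is a finite set $I$ of commodities. Commodity $i$ has a source $s_i$, a destination $d_i\ne s_i$ and an inflow rate $r_i\in L^1_+(\mathbb R)$ that vanishes before time $0$.

Let $\mathcal W_i$ be the countable set of $s_i,d_i$-walks and $\mathcal W$ the disjoint union of these sets. A walk $w$ has $|w|$ edges, the $j$-th of which is $w[j]$.

We regard vectors of functions indexed by edges as functions on $\Omega:=E\times\mathbb R$. All sets and functions are Borel, and we fix representatives. For vectors of functions we write $\langle f,g\rangle:=\sum_k\int f_kg_k\,dt$, and $\|\cdot\|$ is the $L^1$-norm.

### 2.2 Dynamic Flows

**Frozen travel times.** We are given an edge flow $u\in L^1_+(\Omega)$, where $u_e(t)$ is the inflow rate into $e$ at time $t$. The physical model assigns to $u$ travel times $D_e(t)$ and private walk costs $\Psi_w(t)\in[0,\infty)$. *These remain fixed throughout.*

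Put $T_e(t):=t+D_e(t)$. A particle entering $w$ at time $t$ enters its $j$-th edge at time $A_{w,j}(t)$, where $A_{w,1}=\mathrm{id}$ and $A_{w,j+1}=T_{w[j]}\circ A_{w,j}$. It leaves the walk at time $A_w(t):=A_{w,|w|+1}(t)$.

**Walk flows.** Let $\Lambda$ be the set of $h\in L^1_+(\mathbb R)^{\mathcal W}$ with $\sum_{w\in\mathcal W_i}h_w=r_i$ for all $i$. The cost of $h$ is $C(h):=\langle\Psi,h\rangle$. The *autonomous network loading* of any nonnegative $h$ is the measure on $\Omega$ given by
$$\ell(h)(B):=\sum_{w}\sum_{j\le|w|}\int h_w(t)\,\mathbf 1_B\big(w[j],A_{w,j}(t)\big)\,dt .$$
We identify a function on $\Omega$ with the measure that has it as density. A *decomposition* of $u$ is an $h\in\Lambda$ with $\ell(h)=u$, that is, a walk flow inducing $u$.

**Assumption 2.1.**

a) Each $T_e$ is locally absolutely continuous and nondecreasing, and $D_e\ge\tau^{\min}>0$.

b) Edge outflow rates exist: $\{t: u_e(t)>0,\ T_e(t)\in\mathcal N\}$ is a null set whenever $\mathcal N$ is.

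c) The flow $u$ has a decomposition, and every decomposition has finite cost.

Parts a) and b) hold in the Vickrey model and in the linear edge delay model, cf. [11].

**Example 2.2.** In the Vickrey model, edge $e$ has a free flow time $\tau_e>0$ and a capacity $\nu_e>0$. Inflow in excess of $\nu_e$ joins a queue $q_e$ that is served at rate $\nu_e$, and $D_e=\tau_e+q_e/\nu_e$. If the inflow never exceeds $\nu_e$, then $D_e=\tau_e$. If it is zero before $t_0$ and equals a constant $g\ge\nu_e$ on $[t_0,t_1)$, then
$$T_e(t)=t_0+\tau_e+\frac{g}{\nu_e}(t-t_0)\qquad\text{for }t\in[t_0,t_1).\tag{1}$$
In all our Vickrey instances the costs are *weighted travel times*: $\Psi_w(t)=\gamma_i\,(A_w(t)-t)$ for $w\in\mathcal W_i$, where $\gamma_i>0$ is the value of time.

### 2.3 Implementability

*Tolls* are functions $p:\Omega\to[0,\infty)$. Their *revenue* is $\langle p,u\rangle$. We set
$$\Psi^p_w:=\Psi_w+\sum_{j\le|w|}p_{w[j]}\circ A_{w,j},\qquad \lambda_i^p:=\inf_{w\in\mathcal W_i}\Psi^p_w .$$
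Every $h\in\Lambda$ then satisfies
$$C(h)+\int p\,d\ell(h)=\langle\Psi^p,h\rangle\ \ge\ \langle\lambda^p,r\rangle.\tag{2}$$
If the left side is finite, we call the gap in (2) the *regret* of $h$.

The tolls *support* $h$ if, for all $w\in\mathcal W_i$ and almost all $t$, $h_w(t)>0$ implies $\Psi^p_w(t)=\lambda^p_i(t)$. They *implement* $u$ if they support some decomposition of $u$.

> **Which dynamic edge flows are implementable?**

For $\varepsilon\ge0$ consider
$$\Phi(\varepsilon):=\inf\{C(h): h\in\Lambda,\ \ell(h)\le(1+\varepsilon)u\}.\tag{$\mathrm P_\varepsilon$}$$
Problem $(\mathrm P_0)$ is the master problem of [10]. The flow $u$ satisfies the *static criterion* if some decomposition of $u$ is optimal for $(\mathrm P_0)$. The function $\Phi$ is finite, convex and nonincreasing, so its right derivative $\Phi'(0+)\in[-\infty,0]$ exists.

**Theorem 2.3.** *The flow $u$ is implementable by tolls of finite revenue if and only if it satisfies the static criterion and $\Phi'(0+)>-\infty$. In this case the minimum revenue of implementing tolls is attained and equals $-\Phi'(0+)$.*

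**Theorem 2.4.**

a) *A decomposition of $u$ is optimal for $(\mathrm P_0)$ if and only if, for every $\delta>0$, it has regret at most $\delta$ under some tolls of finite revenue.*

b) *There is a Vickrey instance with three nodes and two commodities, both with value of time $1$, in which $(\mathrm P_0)$ has a unique feasible solution and no tolls implement $u$.*

A unique feasible solution is a decomposition by Assumption 2.1c), so the static criterion holds in b).

**Theorem 2.5.** *Consider Vickrey instances with three commodities and a common source, in which all numbers are rational and all $r_i$ and $u_e$ are step functions with finitely many steps.*

a) *For three destinations and all values of time equal to $1$, implementability is undecidable, even if $(\mathrm P_0)$ is promised to have a unique feasible solution. This holds for bounded tolls, for tolls of finite revenue and for arbitrary tolls.*

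b) *For two destinations and values of time in $\{1,2\}$, implementability is undecidable, both for bounded tolls and for tolls of finite revenue.*

## 3 Autonomous Network Loadings

This section collects the tools for the main proofs. The four lemmas are proved in Section 7.

**Open walks.** Let $U:=\{(e,t):u_e(t)>0\}$. A walk $w$, with arbitrary end nodes, is *open* at time $t$ if $(w[j],A_{w,j}(t))\in U$ for all $j\le|w|$. Let $O_w$ be the set of these times. The empty walk is always open. If $\ell(h)$ is at most a multiple of $u$, then $h_w=0$ almost everywhere outside $O_w$.

**Lemma 3.1.** *For every walk $w$ and every null set $\mathcal N$, the set $O_w\cap A_w^{-1}(\mathcal N)$ is null. Consequently, if $h\ge0$ has finitely many nonzero components, each integrable and vanishing outside $O_w$, then $\ell(h)$ has an integrable density that vanishes outside $U$.*

**Lemma 3.2.** *Every function $p:U\to[0,\infty)$ extends to tolls such that, for all $i$ and almost all $t$ with $r_i(t)>0$,*
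$$\lambda_i^p(t)=\inf\{\Psi_w^p(t): w\in\mathcal W_i,\ t\in O_w\}.$$

**Lemma 3.3.** *The following set is convex and closed in $L^1(\Omega)\times\mathbb R$:*
$$\mathcal K:=\{(g,a):\ \ell(h)\le g\text{ and }C(h)\le a\text{ for some }h\in\Lambda\}.$$

**Multipliers.** We use a standard form of the Hahn–Banach theorem.

**Lemma 3.4.** *Let $Z$ be a convex cone containing $0$, and let $\pi$ be a sublinear function on a real vector space $X$. Let $L:Z\to X$ and $\psi:Z\to\mathbb R$ be additive and positively homogeneous, with $\psi(z)+\pi(Lz)\ge0$ on $Z$. Then some linear $\mu\le\pi$ satisfies $\psi(z)+\mu(Lz)\ge0$ on $Z$.*

**Theorem 3.5 (Yosida and Hewitt [18]).** *Let $\omega$ be a finite measure and $\mu$ a positive linear functional on $L^\infty(\omega)$. There are $p\in L^1_+(\omega)$, a positive functional $\mu_s$ and sets $B_n$ with $\omega(B_n)\to0$ such that $\mu(g)=\int pg\,d\omega+\mu_s(g)$ for all $g$, and $\mu_s(g)=0$ whenever $g$ vanishes on some $B_n$.*

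## 4 Characterizing Implementability

Throughout Sections 4.1 and 4.2, $h^*$ is a decomposition of $u$.

### 4.1 Exact Implementability

We prove a weighted version of Theorem 2.3, which also covers tolls of infinite revenue. A *weight* is a function $\omega\in L^1_+(\Omega)$ with $\{\omega>0\}=U$. An *$\omega$-exchange* is a vector $z\in L^1(\mathbb R)^{\mathcal W}$ such that, for some constant $M$,
$$\ell(|z|)\le M\omega,\qquad z\ge-Mh^*,\qquad\langle\Psi,|z|\rangle<\infty,\qquad \sum_{w\in\mathcal W_i}z_w=0\ \text{ for all }i.$$
The first condition makes the sums converge absolutely. The $\omega$-exchanges form a convex cone $Z_\omega$. With $\ell(z):=\ell(z^+)-\ell(z^-)$, define
$$\kappa_\omega(h^*):=\sup\{-\langle\Psi,z\rangle: z\in Z_\omega,\ \ell(z)\le\omega\}\in[0,\infty].$$
This is the marginal value of the additional capacity $\omega$.

**Theorem 4.1.** *For every weight $\omega$,*
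$$\inf\{\langle p,\omega\rangle: p\text{ supports }h^*\}=\kappa_\omega(h^*),$$
*and the infimum is attained if it is finite.*

*Proof.* **"$\ge$":** Let $p$ support $h^*$ with $\langle p,\omega\rangle<\infty$, and let $z\in Z_\omega$ with $\ell(z)\le\omega$. Then $\langle\Psi^p,|z|\rangle<\infty$. Since $0\le\lambda_i^p\le\Psi_w^p$, all sums below converge absolutely.

Almost everywhere, $z_w(t)<0$ implies $h_w^*(t)>0$, and hence $\Psi_w^p(t)=\lambda_i^p(t)$. Therefore
$$\langle\Psi,z\rangle+\langle p,\ell(z)\rangle=\langle\Psi^p,z\rangle\ge\sum_i\sum_{w\in\mathcal W_i}\int\lambda_i^pz_w\,dt=0 .$$
This gives $-\langle\Psi,z\rangle\le\langle p,\omega\rangle$.

**"$\le$" and attainment:** Suppose $K:=\kappa_\omega(h^*)<\infty$. On $X=L^\infty(\omega)$ put $\pi(g):=K\|g^+\|_\infty$, and let $Lz:=\ell(z)/\omega$. For $z\in Z_\omega$ and every $a>\|(Lz)^+\|_\infty$ we have $\ell(z/a)\le\omega$, and so $-\langle\Psi,z\rangle\le Ka$. Thus $\langle\Psi,z\rangle+\pi(Lz)\ge0$. Lemma 3.4 yields a linear $\mu\le\pi$ with
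$$\langle\Psi,z\rangle+\mu(Lz)\ge0\qquad\text{for all }z\in Z_\omega.\tag{3}$$
From $\mu\le\pi$ we see that $\mu$ is positive and $\mu(1)\le K$. Take $p:U\to[0,\infty)$, $\mu_s$ and $B_n$ from Theorem 3.5. Then $\langle p,\omega\rangle\le K$. Extend $p$ by Lemma 3.2. As there are countably many walks, the following claim shows that $p$ supports $h^*$.

**Claim.** *For $w,w'\in\mathcal W_i$, the set*
$$\mathfrak T:=\{t\in O_w\cap O_{w'}: h^*_w(t)>0,\ \Psi^p_w(t)>\Psi^p_{w'}(t)\}$$
*is null.*

Suppose not. For $\mathfrak S\subseteq\mathfrak T$, let $z^{\mathfrak S}$ have the component $-h_w^*\mathbf 1_{\mathfrak S}$ on $w$, the component $h_w^*\mathbf 1_{\mathfrak S}$ on $w'$, and no others. By Lemma 3.1, the finite measure $\zeta:=\ell(|z^{\mathfrak T}|)$ has the form $g\,\omega$. The sets $B_n':=B_n\cup\{g>n\}$ satisfy $\omega(B_n')\to0$, and hence $\zeta(B_n')\to0$.

Let $\mathfrak S_n$ consist of those $t\in\mathfrak T$ for which $\Psi_w(t)+\Psi_{w'}(t)\le n$ and neither walk, entered at time $t$, visits a point of $B'_n$. Then
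$$\int_{\mathfrak T\setminus\mathfrak S_n}h_w^*\,dt\le\zeta(B_n')+\int_{\{\Psi_w+\Psi_{w'}>n\}}h^*_w\,dt\longrightarrow0 .$$
So some $\mathfrak S_n$ has positive measure. Put $z:=z^{\mathfrak S_n}$. The measure $\ell(|z|)$ is at most $\zeta$ and vanishes on $B_n'$. Hence $\ell(|z|)\le n\omega$, so $z\in Z_\omega$, and $\mu_s(Lz)=0$. Now (3) reads
$$0\le\langle\Psi,z\rangle+\langle p,\ell(z)\rangle=\int_{\mathfrak S_n}h_w^*\,(\Psi^p_{w'}-\Psi^p_w)\,dt<0,$$
a contradiction. ∎

**Corollary 4.2.** *The flow $u$ is implementable if and only if $\kappa_\omega(h^*)<\infty$ for some decomposition $h^*$ and some weight $\omega$.*

*Proof.* Apply Theorem 4.1. Given implementing tolls $p$, take $\omega=u/(1+p)$. ∎

*Proof of Theorem 2.3.* We first show
$$\kappa_u(h^*)=\sup_{\varepsilon>0}\frac{C(h^*)-\Phi(\varepsilon)}{\varepsilon}.\tag{4}$$
If $z\in Z_u$ and $\ell(z)\le u$, then $h^*+\varepsilon z$ is feasible for $(\mathrm P_\varepsilon)$ for small $\varepsilon>0$. Conversely, let $h$ be feasible for $(\mathrm P_\varepsilon)$ with finite cost, and put $z=(h-h^*)/\varepsilon$. Then $z\ge-h^*/\varepsilon$, $\ell(|z|)\le(2+\varepsilon)u/\varepsilon$ and $\ell(z)\le u$. This proves (4).

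If (4) is finite, then $C(h^*)\le\Phi(0)+\varepsilon\kappa_u(h^*)$ for all $\varepsilon>0$, so $h^*$ is optimal for $(\mathrm P_0)$. If $h^*$ is optimal, then (4) equals $-\Phi'(0+)$ by convexity. Now apply Theorem 4.1 with $\omega=u$. ∎

For bounded tolls, the overload has to be measured by its total volume.

**Proposition 4.3.** *Let $K>0$. Some tolls with values in $[0,K]$ support $h^*$ if and only if*
$$C(h^*)\le C(h)+K\,(\ell(h)-u)^+(\Omega)\qquad\text{for all }h\in\Lambda .$$

*Proof.* **"$\Rightarrow$":** This follows from (2), which is an equality for $h^*$.

**"$\Leftarrow$":** Choose a null set $\mathcal N$ that carries the singular parts of the countably many images of $r_i\,dt$ under the maps $A_{w,j}$. Let $Z$ be the cone of vectors $z$ with finitely many nonzero components that satisfy the last three conditions on an exchange. Let $Lz\in L^1(\Omega)$ be the density of $\ell(z)$ outside $E\times\mathcal N$, and put
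$$\psi(z):=\langle\Psi,z\rangle+K\,\ell(z)(E\times\mathcal N).$$
The measure $\ell(z)$ is nonnegative on $E\times\mathcal N$. So the hypothesis, applied to $h^*+\varepsilon z$, gives $\psi(z)+K\|(Lz)^+\|\ge0$.

By Lemma 3.4, some $p$ with values in $[0,K]$ satisfies $\psi(z)+\langle p,Lz\rangle\ge0$ on $Z$. After setting $p=K$ on $E\times\mathcal N$, this says $\langle\Psi^p,z\rangle\ge0$. Apply it to the vector that moves the inflow $h^*_w$ from $w$ to $w'$ on $\{\Psi^p_w>\Psi^p_{w'}\}\cap\{\Psi_w+\Psi_{w'}\le n\}$. It follows that $h^*_w=0$ almost everywhere on this set, for all $w,w'\in\mathcal W_i$ and all $n$. ∎

### 4.2 Approximate Implementability

*Proof of Theorem 2.4a).* **"$\Leftarrow$":** Let $h^*$ have regret at most $\delta$ under $p$, and let $h$ be feasible for $(\mathrm P_0)$. By (2),
$$C(h)+\langle p,u\rangle\ge\langle\lambda^p,r\rangle\ge C(h^*)+\langle p,u\rangle-\delta .$$
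Since $\delta$ is arbitrary, $h^*$ is optimal.

**"$\Rightarrow$":** By optimality, $(u,C(h^*)-\delta)\notin\mathcal K$. Lemma 3.3 and strict separation give $p\in L^\infty(\Omega)$ and $b\in\mathbb R$ with
$$\langle p,g\rangle+ba>\langle p,u\rangle+b\,(C(h^*)-\delta)\qquad\text{for all }(g,a)\in\mathcal K .$$
As $\mathcal K$ is upward closed, $p\ge0$. The point $(u,C(h^*))\in\mathcal K$ shows $b>0$, so we may take $b=1$. Redefine $p$ outside $U$ by Lemma 3.2.

Obtain $h^n$ from $h^*$ as follows. Every particle on a walk with at most $n$ edges moves to a $\Psi^p$-cheapest open walk of its commodity with at most $n$ edges, with ties broken by a fixed order. By Lemma 3.1, $\ell(h^n)$ has an integrable density vanishing outside $U$. Also $C(h^n)\le\langle\Psi^p,h^*\rangle<\infty$. The separation inequality therefore gives
$$\langle\Psi^p,h^*\rangle-\langle\Psi^p,h^n\rangle<\delta .$$
By monotone convergence and Lemma 3.2, the left side tends to the regret of $h^*$. ∎

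### 4.3 Failure of the Static Criterion

*Proof of Theorem 2.4b).* The nodes are $s,v,d$, and the edges are as follows.

| edge | from, to | $\tau$ | $\nu$ | $u$ |
|---|---|---|---|---|
| $e$ | $s,v$ | $1$ | $1$ | $\mathbf 1_{[0,1)}$ |
| $e'$ | $s,v$ | $2$ | $1/2$ | $\mathbf 1_{[0,1)}$ |
| $c$ | $v,v$ | $1$ | $1$ | $\mathbf 1_{[1,2)}$ |
| $f$ | $v,d$ | $1$ | $1$ | $\mathbf 1_{[2,3)}$ |

Commodity $0$ travels from $s$ to $v$ and commodity $1$ from $s$ to $d$, both at rate $\mathbf 1_{[0,1)}$. The flow $u$ arises when commodity $0$ uses $(e')$ and commodity $1$ uses $(e,c,f)$. Only $e'$ has a queue, and $T_{e'}(t)=2+2t$ on $[0,1)$ by (1).

**Uniqueness:** The only open walks of commodity $1$ are $(e,c,f)$ and, for $t<1/2$, $(e',f)$. Let $\eta$ be the inflow into the latter in a feasible solution of $(\mathrm P_0)$. The constraint on $f$ at time $2+t$ is
$$1-\eta(t)+\tfrac12\eta(t/2)\le1 .$$
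Thus $\eta(t/2)\le2\eta(t)$ for almost all $t\in[0,1)$. Since $\eta=0$ on $[1/2,1)$, induction gives $\eta=0$. So commodity $1$ fills $e$, and commodity $0$ must use $(e')$.

**No tolls:** Suppose $p$ implements $u$, and write $y:=D+p$. For almost all $t\in(0,1)$,
$$y_{e'}(t)\le y_e(t),\qquad y_e(t)+y_c(1+t)+y_f(2+t)\le y_{e'}(t)+y_f(2+2t).$$
Hence $y_f(2+2t)\ge1+y_f(2+t)$. Choose $t$ such that this holds at $2^{-n}t$ for all $n\ge0$. Then $y_f(2+2t)\ge n$ for all $n$, which is impossible. ∎

## 5 Undecidability

### 5.1 From Automata to Linear Relations

A *probabilistic automaton* has a finite state set $Q$, an initial state $q_0$, accepting states $Q^+\subseteq Q$, and a rational stochastic matrix $M_a$ for each letter $a\in\{0,\dots,m-1\}$. For a word $\alpha=a_1\cdots a_n$ put $M_\alpha:=M_{a_1}\cdots M_{a_n}$ and $P(\alpha):=\sum_{q\in Q^+}M_\alpha(q_0,q)$. The *value* of the automaton is $\sup_\alpha P(\alpha)$.

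**Theorem 5.1 (Gimbert and Oualhadj [8]; see [4] for this form).** *No algorithm distinguishes automata of value $1$ from automata of value at most $1/2$.*

We may assume that $P(\alpha)<1$ for all $\alpha$. To achieve this, add a letter acting as the identity, toss an independent fair coin at every letter, and accept only if some toss showed heads. This multiplies $P(\alpha)$ by $1-2^{-|\alpha|}$ and preserves the value.

**Words as times.** Let $\beta:=m+1$ and $J_a:=[a/\beta,(a+1)/\beta)$ for $0\le a\le m$. Define the shift $St:=\beta t-a$ for $t\in J_a$. The *depth* of $t\in[0,1)$ is the least $n$ with $S^nt\in J_m$. It is finite almost everywhere, since the points of depth at least $n$ have measure $(m/\beta)^n$. The *word* of a point of depth $n$ is $\alpha(t)=a_1\cdots a_n$, where $S^{k-1}t\in J_{a_k}$.

**Slots and links.** A *slot* is an even integer $b$, standing for the time interval $[b,b+1)$. A *valuation* is a pair of functions $F^1,F^2:\mathbb R\to\mathbb R$. We put $F^0:=0$ and $F^i_b(t):=F^i(b+t)$.

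A *link* $k$ consists of distinct indices $i,j\in\{0,1,2\}$, slots $b,b'$, an interval $J^k\subseteq[0,1)$ and a map $\varphi\in\{\mathrm{id},S\}$. Its *residual* is
$$\rho_k(t):=(F^i_b-F^j_b)(t)-(F^i_{b'}-F^j_{b'})(\varphi(t)),\qquad t\in J^k .$$
We write a link as the equation $\rho_k=0$. Slots with different names will be distinct.

Take slots $o$ and $x_q$ for $q\in Q$, and the links

- (L1) $F^1_{x_q}(t)=F^1_o(t)$ on $J_m$, for $q\in Q^+$;
- (L2) $F^1_o(t)=F^1_o(St)$ on $J_a$, for $a<m$.

Let $N$ be a common denominator of all transition probabilities. For each pair of $a<m$ and $q\in Q$, list states $q_1,\dots,q_N$ so that each $q'$ occurs $N\cdot M_a(q,q')$ times. Take new slots $z_1,z_1',\dots,z_N,z_N'$ for this pair, set $z_{N+1}:=z_1$, and add for $n=1,\dots,N$ these links on $J_a$:

- (L3) $F^1_{z_n}(t)=F^1_{x_{q_n}}(St)$;
- (L4) $F^1_{z_n'}(t)=F^1_{x_q}(t)$;
- (L5) $(F^1_{z_n}-F^2_{z_n})(t)=(F^1_{z'_n}-F^2_{z'_n})(t)$;
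- (L6) $F^2_{z'_n}(t)=F^2_{z_{n+1}}(t)$.

Denote their residuals by $\rho^{(3)}_n,\dots,\rho^{(6)}_n$. In $\sum_n(\rho^{(5)}_n-\rho^{(6)}_n)$ the values of $F^2$ cancel. Hence every valuation satisfies, on $J_a$,
$$F^1_{x_q}(t)=\sum_{q'}M_a(q,q')F^1_{x_{q'}}(St)+\frac1N\sum_{n=1}^N\big(\rho^{(3)}_n-\rho^{(4)}_n-\rho^{(5)}_n+\rho^{(6)}_n\big)(t).\tag{5}$$

Number all these links $1,\dots,\bar k$. Finally, *link $0$* has $(i,j)=(1,0)$, $b=o$, $b'=x_{q_0}$, $J^0=[0,1)$ and $\varphi=\mathrm{id}$. Thus $-\rho_0=F^1_{x_{q_0}}-F^1_o$. The network will enforce $\rho_k=0$ for $k\ge1$, and $-\rho_0\ge1$.

**Lemma 5.2.**

a) *Let $t$ have depth $n$. If all $\rho_k$ with $k\ge1$ vanish at those of the points $t,St,\dots,S^nt$ where they are defined, then*
$$-\rho_0(t)=\sum_{q\notin Q^+}M_{\alpha(t)}(q_0,q)\,(F^1_{x_q}-F^1_o)(S^nt).$$

b) *Let $\xi_k:J^k\to\mathbb R$, $k\ge1$, be bounded functions that vanish beyond some fixed depth. Then a bounded valuation has $\rho_k=\xi_k$ almost everywhere for all $k\ge1$.*

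c) *There is a valuation $\hat F$ with $|\hat F^i|\le N$ whose residuals satisfy $\hat\rho_k=0$ for $k\ge1$ and $-\hat\rho_0(t)=1-P(\alpha(t))>0$ almost everywhere.*

*Proof.* **a)** By (5) and (L2), the vector $X:=(F^1_{x_q}-F^1_o)_q$ satisfies $X(t)=M_{\alpha(t)}X(S^nt)$. By (L1), the accepting coordinates of $X(S^nt)$ vanish.

**b)** We define the valuation by induction on the depth of $t$. On $J_m$, put $F^1_o=0$ and $F^1_{x_q}=1$ for $q\notin Q^+$. For $q\in Q^+$, the prescribed residual of (L1) determines $F^1_{x_q}$.

For $t\in J_a$ with $a<m$, the values at $St$ are already defined. Using the prescribed residuals, determine $F^1_o(t)$ from (L2), $F^1_{x_q}(t)$ from (5), and $F^1$ on the slots $z_n,z_n'$ from (L3) and (L4). Put $F^2_{z_1}(t)=0$ and determine $F^2$ on $z_1',z_2,\dots,z_N'$ successively from (L5) and (L6). The last link of type (L6) then has the right residual by (5). Set all remaining values to $0$.

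The values are bounded on each depth. Beyond the given depth, the values on the slots $o$ and $x_q$ are convex combinations of earlier ones. So these values, and with them all others, are bounded.

**c)** Use the construction of b) with $\xi=0$ and apply a). Here $\hat F^1$ takes values in $[0,1]$, and each value of $\hat F^2$ is a sum of at most $N$ numbers from $[-1,1]$. ∎

### 5.2 From Linear Relations to Flows

Choose all slots larger than $\bar k+2$. The network has nodes $s,v,d_1,d_2$. Commodities $0,1,2$ start at $s$, have destinations $v,d_1,d_2$, and have value of time $1$. There are edges $f_1=(v,d_1)$ and $f_2=(v,d_2)$ and a loop $c$ at $v$, each with free flow time $1$ and capacity $2(\bar k+1)$.

Consider a link $k$ with data $i,j,b,b',J^k,\varphi$. It gets two edges $e_k,e_k'$ from $s$ to $v$.

- The edge $e_k$ has capacity $2$ and free flow time $b-k$. As the only exception, $e_0$ has free flow time $o-1$.
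- If $\varphi=\mathrm{id}$, then $e_k'$ has capacity $2$ and free flow time $b'-k$.
- If $\varphi=S$ and $J^k=J_a$, then $e_k'$ has capacity $2/\beta$ and free flow time $b'-k-a/\beta$.

During $k+J^k$, commodities $i$ and $j$ each enter the network at rate $2$. There is no other inflow.

Under the walk flow $h^*$, both commodities send rate $1$ into each of $e_k$ and $e'_k$. Commodity $0$ stops at $v$, and commodities $1$ and $2$ continue along $f_1$ and $f_2$. The particles of commodity $1$ on $e_0$ traverse the loop once before entering $f_1$.

Let $u$ be the resulting Vickrey flow. By (1), a particle departing at time $k+t$ reaches $v$ at time $b+t$ via $e_k$ and at time $b'+\varphi(t)$ via $e_k'$. On $e_0$ it arrives at time $o-1+t$, and the loop brings it back at time $o+t$. The edges $c,f_1,f_2$ have no queues. The loop has inflow $\mathbf 1_{[o-1,o)}$, and this interval meets no slot. The edges $f_1,f_2$ have inflow only during slots. Thus $u$ is a rational step function that can be computed from the automaton.

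**Lemma 5.3.** *The only feasible solution of $(\mathrm P_0)$ is $h^*$.*

*Proof.* Let $h$ be feasible. During $k+J^k$, the only open walks of commodities $i$ and $j$ are those they use under $h^*$, apart from $(e_0,c)$ for commodity $0$. The total inflow rate is $4$, so both $e_k$ and $e_k'$ are full. Hence there is $\eta_k:J^k\to[-1,1]$ such that commodity $i$ sends $1+\eta_k$ into $e_k$ and $1-\eta_k$ into $e_k'$, while commodity $j$ does the opposite. The constraint on the loop gives $\eta_0\le0$.

On each of $f_1$ and $f_2$, the measures $\ell(h)\le u$ have the same total mass, so they coincide. Take a bounded valuation, integrate $F^1$ and $F^2$ against $\ell(h)-\ell(h^*)$ on $f_1$ and $f_2$ respectively, and add. This yields
$$\sum_{k=0}^{\bar k}\int_{J^k}\eta_k\,\rho_k\,dt=0.\tag{6}$$
For the valuation $\hat F$, only the term $k=0$ remains. Since $\hat\rho_0<0$ and $\eta_0\le0$, we get $\eta_0=0$. So commodity $1$ fills the loop, and $(e_0,c)$ is unused.

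Next, apply Lemma 5.2b) with $\xi_k$ equal to $\eta_k$ up to depth $n$ and to $0$ beyond. Then (6) gives $\sum_{k\ge1}\int\xi_k^2\,dt=0$. As $n$ is arbitrary, all $\eta_k$ vanish. ∎

**Lemma 5.4.** *If some tolls support $h^*$, the automaton has value less than $1$. If its value is at most $1/2$, some bounded tolls support $h^*$.*

*Proof.* For tolls $p$, put $y:=D+p$ and consider the valuation $F^1:=y_{f_1}$, $F^2:=y_{f_2}$. At departure time $k+t$, compare the two walks that a commodity uses under $h^*$. For commodity $j$, the cost via $e_k$ minus the cost via $e_k'$ is
$$\Delta_k(t):=y_{e_k}(k+t)-y_{e_k'}(k+t)+F^j_b(t)-F^j_{b'}(\varphi(t)).$$
For commodity $i$ it is $\Delta_k(t)+\rho_k(t)$, plus $y_c(o-1+t)$ if $k=0$. So all commodities are indifferent between their two walks if and only if, almost everywhere,
$$\Delta_k=0\ \ (k\ge0),\qquad \rho_k=0\ \ (k\ge1),\qquad -\rho_0(t)=y_c(o-1+t).\tag{7}$$

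**First statement:** Supporting tolls satisfy (7), and hence $-\rho_0\ge1$ almost everywhere. For $\theta\in J_m$ and a word $\alpha$, let $t_\alpha$ be the point with word $\alpha$ and $S^{|\alpha|}t_\alpha=\theta$. The countably many maps $\theta\mapsto t_\alpha$ are affine and nonconstant. So we can choose $\theta$ such that no $t_\alpha$ lies in the exceptional null set of (7). Lemma 5.2a) then gives, for every word $\alpha$,
$$1\le-\rho_0(t_\alpha)\le(1-P(\alpha))\cdot\max_q\big|F^1_{x_q}(\theta)-F^1_o(\theta)\big| .$$
The maximum does not depend on $\alpha$, so the value is less than $1$.

**Second statement:** During the slots, set $p_{f_i}:=2\hat F^i+2N$. There, $F^i$ differs from $2\hat F^i$ by a constant, so $\rho_k=2\hat\rho_k$. On the loop, set $p_c(o-1+t):=1-2P(\alpha(t))\ge0$. During $k+J^k$, choose bounded tolls on $e_k$ and $e_k'$ that make $\Delta_k=0$. Then (7) holds.

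The costs of the used walks are now bounded by a constant. Charge this constant at all remaining points of $\Omega$. At almost every departure time, each walk other than the two used ones either pays it or is $(e_0,c)$, which costs more than $(e_0)$. ∎

*Proof of Theorem 2.5.* **a)** By Lemmas 5.3 and 5.4, bounded tolls implement $u$ if the value is at most $1/2$, and no tolls do if the value is $1$. Apply Theorem 5.1.

**b)** Let $H$ be the end of the last slot and $\Gamma:=2(4N+H)$. Merge $d_1$ and $d_2$ into one node $d$, raise the free flow time of $f_1$ to $1+\Gamma$, and set $\gamma_2:=2$. Keep $h^*$ and $u$.

A particle of commodity $2$ that enters an edge $e$ from $s$ at time $t$ and enters $f_2$ at time $\theta$ now pays $y_e(t)+F^2(\theta)-t$, where
$$F^2(\theta):=\theta+2+p_{f_2}(\theta).$$
The term $-t$ cancels in comparisons. So with this $F^2$, the indifference conditions are again (7), and the first statement of Lemma 5.4 remains valid.

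Suppose the value is $1$. The cost of a decomposition is $\langle D,u\rangle$ plus the total travel time of commodity $2$. Under $u$, all arrivals at $d$ via $f_2$ precede all arrivals via $f_1$, and $h^*$ assigns exactly the former to commodity $2$. Hence $h^*$ is a cheapest decomposition. If tolls of finite revenue supported any decomposition, then by (4) and Theorem 4.1 some tolls would support $h^*$. This contradicts the first statement of Lemma 5.4.

Suppose the value is at most $1/2$. During the slots, set
$$p_{f_1}(\theta):=2\hat F^1(\theta)+2N,\qquad p_{f_2}(\theta):=2\hat F^2(\theta)+2N-\theta+\tfrac32\Gamma .$$
Again $\rho_k=2\hat\rho_k$. Moreover, $\Gamma\le p_{f_2}-p_{f_1}\le2\Gamma$. So commodity $1$ weakly prefers $f_1$ to $f_2$, and commodity $2$ weakly prefers $f_2$ to $f_1$. Choosing the other tolls as in Lemma 5.4 gives bounded tolls that support $h^*$. ∎

**Remark 5.5.** Strong duality for $(\mathrm P_0)$ means that some tolls $p$ of finite revenue satisfy $C(h)+\langle p,\ell(h)\rangle-\langle p,u\rangle\ge\Phi(0)$ for all $h\in\Lambda$ whose loading has a density. It implies $\Phi(\varepsilon)\ge\Phi(0)-\varepsilon\langle p,u\rangle$. Conversely, implementing tolls of finite revenue have this property by (2). By Theorem 2.3, strong duality therefore fails in Section 4.3, and it is undecidable on the instances of Theorem 2.5a).

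## 6 Networks with a Single Destination

We now recover the sufficiency result of [10] in our setting, together with a bound on the revenue.

The decomposition theorem of [9] states the following for fixed, nonnegative, absolutely continuous FIFO travel times. Suppose an integrable edge flow has a nonnegative net outflow rate at a node $s$, a nonpositive node balance at a node $d$, and satisfies flow conservation elsewhere. Then it is the loading of inflows into $s,d$-walks and into cycles of zero travel time.

**Corollary 6.1.** *Suppose that all commodities have the same destination $d$, that $u$ vanishes on the edges leaving $d$, and that $\Psi_w\le K$ on $O_w$ for all $w\in\mathcal W$. Then $u$ is implementable with revenue at most $K\sum_i\|r_i\|$.*

*Proof.* Let $h$ be feasible for $(\mathrm P_\varepsilon)$ and put $h':=h/(1+\varepsilon)$. The remainder $u-\ell(h')$ is nonnegative. Add a super source and, for each $i$, an edge of zero travel time to $s_i$ with inflow $\varepsilon r_i/(1+\varepsilon)$. The extended remainder satisfies the hypotheses of the decomposition theorem, and no cycle has zero travel time.

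We obtain walk inflows $h''$ such that $h'+h''$ is a decomposition of $u$. Its cost is at most $C(h)+\varepsilon K\sum_i\|r_i\|$. Thus $-\Phi'(0+)\le K\sum_i\|r_i\|$.

For $\varepsilon=0$ we get $h''=0$, so every feasible solution of $(\mathrm P_0)$ is a decomposition. An optimal one exists by Lemma 3.3. Now apply Theorem 2.3. ∎

With several destinations, the walks in a decomposition of the remainder need not connect the right pairs of nodes. This is where the argument breaks down.

## 7 Proofs of the Structural Properties

*Proof of Lemma 3.1.* We use induction on $|w|$. The empty walk has $A_w=\mathrm{id}$. If $w$ consists of a walk $x$ followed by an edge $e$, then
$$O_w\cap A_w^{-1}(\mathcal N)=O_x\cap A_x^{-1}\big(\{u_e>0\}\cap T_e^{-1}(\mathcal N)\big).$$
This set is null by Assumption 2.1b) and the induction hypothesis.

For the second statement, apply the first to all prefixes of the walks involved. It follows that the finite measure $\ell(h)$ vanishes on null sets. It is concentrated on $U$ by the definition of $O_w$. ∎

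*Proof of Lemma 3.2.* Let $\bar\lambda_i(t)$ be the infimum in the statement, or $0$ if no walk of $\mathcal W_i$ is open at $t$. It depends only on the values of $p$ on $U$. Since $u$ has a decomposition, some walk of $\mathcal W_i$ is open at almost every $t$ with $r_i(t)>0$.

For a possibly empty walk $x$, define $A_x^{\leftarrow}(\theta):=\inf\{t\ge0:A_x(t)\ge\theta\}$. This function is finite and monotone. For $(e,\theta)\notin U$ set
$$p_e(\theta):=\sum_{i\in I}\ \sum_{x:\ |x|\le\theta/\tau^{\min}}\bar\lambda_i\big(A_x^{\leftarrow}(\theta)\big),$$
which is a finite sum.

The monotone function $A_x$ takes only countably many values more than once. By Lemma 3.1, we therefore have $A_x^{\leftarrow}(A_x(t))=t$ for almost all $t\ge0$ in $O_x$. Discard the exceptional times of all the countably many $x$.

Suppose $w\in\mathcal W_i$ is not open at a remaining time $t\ge0$. Let $x$ be its longest prefix that is open at $t$, let $e$ be the next edge, and put $\theta:=A_x(t)$. Then $(e,\theta)\notin U$ and $\theta\ge|x|\tau^{\min}$. Hence $\Psi_w^p(t)\ge p_e(\theta)\ge\bar\lambda_i(t)$. ∎

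*Proof of Lemma 3.3.* Convexity follows from the linearity of $\ell$ and $C$. Let $(g^n,a^n)\to(g,a)$, with witnesses $h^n\in\Lambda$. We have $0\le h_w^n\le r_i$. By the Dunford–Pettis theorem and a diagonal argument, we may assume that $h^n_w$ converges weakly to some $h_w\ge0$ for every $w$.

Restricted to finitely many walks, the functionals $h\mapsto\ell(h)(B)$ and $h\mapsto\langle\min\{\Psi,M\},h\rangle$ are weakly continuous. Passing to the limit and then using monotone convergence gives $\ell(h)\le g$ and $C(h)\le a$. Similarly, $\sum_{w\in\mathcal W_i}h_w\le r_i$.

Finally, $\sum_w|w|\,\|h^n_w\|=\ell(h^n)(\Omega)\le\|g^n\|$. Only finitely many walks have at most $M$ edges, so
$$\sum_{w\in\mathcal W_i,\ |w|\le M}\|h_w\|\ge\|r_i\|-\|g\|/M\qquad\text{for all }M.$$
Hence $h\in\Lambda$. ∎

*Proof of Lemma 3.4.* Define $\tilde\pi(g):=\inf_{z\in Z}\big(\pi(g+Lz)+\psi(z)\big)$. Since $\pi(g+Lz)\ge\pi(Lz)-\pi(-g)$, we have $-\pi(-g)\le\tilde\pi(g)\le\pi(g)$. As $Z$ is a convex cone, $\tilde\pi$ is sublinear. The Hahn–Banach theorem gives a linear $\mu\le\tilde\pi$, and $\mu(-Lz)\le\tilde\pi(-Lz)\le\psi(z)$. ∎

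## 8 Conclusions and Open Problems

We characterized the implementable dynamic flows for any number of destinations without a duality hypothesis. The static criterion describes approximate implementability. Exact implementability with finite revenue additionally requires a finite marginal value of capacity. From two destinations on, no algorithm can decide it.

Some special cases remain open. We do not know whether implementability is decidable for two destinations and a single value of time. Our negative examples contain a cycle through a destination, so they also leave decidability open for acyclic networks with different values of time.

Finally, the bound $\tau^{\min}$ enters Section 4 only through Lemma 3.2. Without it, the characterizations remain true if tolls may be infinite outside $U$, that is, if edges may be closed while they carry no flow. It would be interesting to know when finite tolls suffice in that case.
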